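# Fully Dynamic PageRank in Sublinear Time, with a Conditionally Tight Trade-off

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study the cost of maintaining PageRank on a directed graph with $n$ nodes whose edges are inserted and deleted in arbitrary order. A query names a node and asks for its PageRank within a factor $1\pm\delta$. Bahmani, Chowdhury and Goel showed that this is cheap when edges arrive in random order. Jayaram et al. proved that in the worst case, keeping all the estimates explicitly takes almost linear time per update, and asked whether an implicit representation can do better.

We show that it can. On every graph and for every queried node, $O(\log n)$ time per update and $\tilde O(n^{2/3})$ time per query suffice, even against an adaptive adversary. More generally, for $1\le R\le U\le n$, preprocessing time $\tilde O(m+nR)$ and amortized update time $\tilde O(U)$ allow queries in time

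$$\tilde O\Big(\max\Big\{\sqrt n,\ \min\Big\{n^{2/3},\ \frac{n}{\sqrt U},\ \frac{n^2}{UR}\Big\}\Big\}\Big)$$

against an oblivious adversary. The algorithms extend to personalized PageRank.

We then prove that this whole expression is optimal, up to $n^{o(1)}$ factors, for every polynomially sublinear $U$, unless triangles in $N$-node graphs of degree $\sqrt N$ can be detected in truly subquadratic time. This lower bound holds even if edges are only inserted.

## 1. INTRODUCTION

PageRank [15] is a standard measure of reputation in networks that change constantly. Bahmani, Chowdhury and Goel [6] proposed to keep it current by storing a few random walks from each node and repairing the walks affected by each new edge. If the edges arrive in random order, all the repairs together cost little more than drawing the walks once.

The random order is essential. Jayaram, Łącki, Mitrović, Onak and Sankowski [11] proved that any algorithm which explicitly maintains all PageRanks within a factor 2 needs amortized time $\Omega(n^{1-\gamma})$ per insertion, for every $\gamma>0$. Their argument counts changes to the output. It does not apply to a system that computes a score only when asked for it, and they left that case open. To our knowledge, no algorithm was known whose update and query times are both polynomially sublinear for all directed graphs and all queried nodes.

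In this paper we give such algorithms, together with matching conditional lower bounds. The rest of this introduction fixes notation, describes the results, and compares them with earlier work.

### 1.1 Background

The graph has a fixed set of $n$ nodes and $m$ directed edges, and $d(u)$ is the outdegree of $u$. Let $\epsilon$ be the reset probability. A *walk* at $u$ stops with probability $\epsilon$, or with probability 1 if $d(u)=0$. Otherwise it moves to a uniformly random out-neighbor. Put $P(u,v)=(1-\epsilon)/d(u)$ if $(u,v)$ is an edge, and $P(u,v)=0$ if not. Then

$$K=\sum_{k\ge0}P^k$$

gives the expected number $K(u,v)$ of visits to $v$ by a walk from $u$. Writing $x(v)=\sum_uK(u,v)$, the PageRank of $v$ and its personalized PageRank for a seed $s$ are

$$\pi(v)=\frac{x(v)}{\sum_w x(w)},\qquad \pi_s(v)=\frac{K(s,v)}{\sum_wK(s,w)}.$$

Note that $x(v)\ge1$ and $\sum_vx(v)\le n/\epsilon$.

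An *update* inserts or deletes one edge. A *query* at $t$ must return $(1\pm\delta)\pi(t)$, where $0<\delta\le1$. An *oblivious* adversary fixes the operations in advance, while an *adaptive* one sees the earlier answers.

The notation $\tilde O$ hides factors polynomial in $\log n$, $1/\epsilon$ and $1/\delta$. We assume that $1/\epsilon$, $1/\delta$ and the number of operations are at most polynomial in $n$. "With high probability" means with probability $1-n^{-c}$, for any desired constant $c$.

### 1.2 Our Results

Our first result (Theorem 10) is a data structure achieving the trade-off in the abstract. Its two extreme settings are compared below with the known solutions.

| Method | Preprocessing | Update | Query |
|---|---|---|---|
| Redrawing the walks [5, 6] | $\tilde O(m+n)$ | $\tilde O(n)$ | $O(1)$ |
| Local estimation [19] | $\tilde O(m+n)$ | $\tilde O(1)$ | $\tilde O(n^{1/2}m^{1/4})$ |
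| This paper | $\tilde O(m+n)$ | $O(\log n)$ | $\tilde O(n^{2/3})$ |
| This paper | $\tilde O(m+n^{7/4})$ | $\tilde O(n^{3/4})$ | $\tilde O(n^{1/2})$ |

The query times $n^{2/3}$ and $n/\sqrt U$ come with worst-case update time and tolerate an adaptive adversary. The faster queries use $\tilde O(R)$ stored walks per node. For these, the update time is amortized and the adversary is oblivious. The same bounds give $\pi_s(t)$ with error $\delta(\pi_s(t)+\pi(t))$, where changing the seed counts as an update (Corollary 11).

The difficulty with stored walks is that a single update may affect most of them. We leave the affected walks unfinished at the updated node, and resume them only when few are waiting there. A node where many walks wait has large PageRank. So only a few such nodes can strongly influence a node of small PageRank, and the query can afford to handle them.

Our second result (Theorem 14) is that no part of the trade-off can be improved polynomially, under the following hypothesis [2].

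**Sparse triangle hypothesis.** *For no $\gamma>0$ can a randomized algorithm decide in time $O(N^{2-\gamma})$ whether an undirected graph with $N$ nodes and maximum degree at most $\sqrt N$ has a triangle.*

The lower bound applies to all algorithms within the stated preprocessing time, even for insertions only and approximation factor 2. Thus raising the update time from $\log n$ to $n^{2/3}$ does not improve the query exponent, and no polynomially sublinear update time brings it below $1/2$.

Our third result (Theorem 15) allows arbitrary polynomial preprocessing. Under the combinatorial clique hypothesis, the curve for $R=U$ remains optimal among combinatorial fully dynamic algorithms, even when $m=O(n)$.

Both lower bounds are conditional. The recent algorithms for 3SUM and APSP [4] speed up triangle problems in lopsided graphs, and are not known to refute either hypothesis. See [16] for the known subpolynomial savings in low-degree graphs.

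### 1.3 Related Work

We compare methods on three requirements:

1. Arbitrary updates to an arbitrary directed graph.
2. Small relative error at every node.
3. Sublinear time for every operation.

Earlier methods fall into two families.

The first family maintains estimates as the graph changes. The stored walks of [6] meet the last two requirements, in the amortized sense, under random arrivals. Lofgren [13] showed that they can be slow in other orders. Dynamic push methods [20] give additive guarantees. Jayaram et al. [11] obtain fast algorithms for $L_1$ error under insertions only or deletions only, and for relative error on undirected graphs. Haeupler and Paramonov [10] allow an adaptive adversary and bound each estimate from above in terms of past PageRanks. Peng, Sachdeva, Yang and Zhao [17] handle rapidly mixing directed graphs whose stationary distribution is nearly uniform. Without uniformity, they show under the OMv conjecture that updates or stationary-probability queries need $n^{1/2-o(1)}$ time.

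The second family estimates one score from scratch by exploring part of the graph [8, 14, 19]. With standard access to the graph, the tight bound is $n^{1/2}m^{1/4}$ [19], which is $n^{3/4}$ for sparse graphs and linear for dense ones. The closest work is by Bertram, Jensen, Thorup, Wang and Yan [7]. They combine adjacency tests with in-neighbor lists sorted by outdegree, and obtain $\tilde O(n^{2/3})$ time *on average over the target*. Our bound holds for every target.

One discrepancy should be noted. Table 1 of [7] lists $n^{1/2}m^{1/4}$ as tight for a worst-case target even when random nodes, adjacency tests and sorted lists are all available. Our $\tilde O(n^{2/3})$ query can be implemented with these operations, so that entry is incompatible with Theorem 10. We have not traced the cause. Our proof is self-contained, and does not conflict with the entries in which one of the operations is missing.

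We build on several earlier ideas. Estimating large scores by sampling and excluding them from a backward search comes from [8]. Sampling in-neighbors according to their outdegrees comes from [18], and combining this with adjacency tests from [7]. Cutting stored walks at updated nodes appears in [9]. Our reductions follow the general pattern of [3, 12], and adapt a tree gadget from [11].

## 2. FULLY DYNAMIC COMPUTATION OF PAGERANK

In this section, we first estimate the large scores by forward sampling. We then explain how to store walks under arbitrary updates, and finally use both tools to estimate the small scores.

The exponent $2/3$ has a simple informal explanation. Suppose that one edge $(u,v)$ accounts for much of the score of $t$, so that $x(u)P(u,v)K(v,t)\approx x(t)$. If $x(u)P(u,v)\ge n^{1/3}$, about $n^{2/3}$ forward walks find this edge. If $x(u)\le n^{2/3}$, a backward sample of size about $n^{2/3}$ finds it. Otherwise there are only about $n^{1/3}$ candidates for each of $u$ and $v$, and all pairs can be tested.

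To cover personalization as well, let $\mu$ be a row vector equal to 1 everywhere, except possibly at one seed $s$ where $\mu(s)=n+1$. Throughout this section $x=\mu K$. Thus $x\ge 1$ and $\sum_vx(v)\le2n/\epsilon$.

We use parameters $U$, $Q$ and $R$, where $R$ is a power of two. Put $r=n/U$ and $W=\max\{Q,R\}$. We require

$$n^{2/3}\le U\le n,\qquad 1\le R\le U,\qquad Q\ge\sqrt n,\qquad QW\ge nr.\tag{1}$$

These conditions imply $Q\ge r^2$. Indeed, if $W=R$ then $Q\ge nr/U=r^2$, and if $W=Q$ then $Q^2\ge nr\ge r^4$. For a large enough constant $C$, we also set

$$\eta=\frac{\delta}{100},\qquad \Lambda=\frac{C\ln n}{\eta\epsilon^2},\qquad \kappa=\lceil\Lambda/\eta\rceil .$$

### 2.1 Approximating the Large Scores

We need three elementary lemmas, which are proved in the appendices.

LEMMA 1. *Take independent walks with fixed weights $w_i\in[0,w]$. Let $V_i$ count one of the following for walk $i$: all its visits; its visits to a fixed node; or its visits to a fixed node before it first steps into a fixed set. Let $Y=\sum_iw_iV_i$, and let $Y'$ be $Y$ or any conditional expectation of $Y$. With high probability,*

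$$|Y'-E[Y]|\le\eta E[Y]+w\Lambda .$$

LEMMA 2. *There is an $L=O(\epsilon^{-1}\log(n/\epsilon))$ such that $\sum_ux(u)K(u,t)\le L\,x(t)$ for every $t$.*

LEMMA 3. *With $O(\log n)$ deterministic worst-case time per update, we can support adjacency tests and random out-neighbor queries in $O(\log n)$ time. Moreover, given $v$, we can draw a set containing each $u$ independently with probability $P(u,v)$, in expected time $\tilde O(1+\sum_uP(u,v))$.*

After each update we take a *census*. We draw $\lceil2\kappa U\rceil$ fresh walks, with starting nodes distributed in proportion to $\mu$. Each has weight $\|\mu\|_1/\lceil2\kappa U\rceil\le r/\kappa$. Let $\tilde x(v)$ be the total weight of the visits to $v$. Call $v$ *heavy* if $\tilde x(v)\ge r$, and *light* otherwise. A census takes $\tilde O(U)$ time.

LEMMA 4. *With high probability, every heavy node has $\tilde x(v)=(1\pm3\eta)x(v)$, every light node has $x(v)\le2r$, and $\sum_v\tilde x(v)=(1\pm2\eta)\sum_vx(v)$.*

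PROOF. We have $E[\tilde x(v)]=x(v)$, so Lemma 1 gives $|\tilde x(v)-x(v)|\le\eta x(v)+\eta r$ for all $v$. The first two claims follow by using $r\le\tilde x(v)$ and $\tilde x(v)<r$, respectively. For the third, apply Lemma 1 to all visits and use $r\le n\le\sum_vx(v)$. □

In particular, the seed is heavy, and for every $a>0$ only $\tilde O(n/a)$ nodes have $\tilde x(v)>a$.

### 2.2 Updating the Stored Segments

For each power of two $X$ with $Q<X\le R$, we keep an independent *store*. If $R\le Q$, there are no stores. Store $X$ holds $\kappa X$ *segments* starting at each node.

A segment is either a finished walk, or a prefix of a walk that is *parked* at its last node. At that last visit, nothing about the next move has been drawn, not even whether to stop. Every other visit is *settled*. To *complete* a parked segment is to run it in the current graph, with fresh randomness, until it stops. A node with parked segments is a *hub* of the store.

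Initially, all segments are independent finished walks. After an edge out of $u$ is inserted or deleted, each store does the following.

1. Cut every segment that visits $u$ at its first visit to $u$, and park it there.
2. Complete the segments that start at $u$.
3. At every node with between 1 and $U$ parked segments, complete all of them.

Hence, between operations, every hub has more than $U$ parked segments, and every parked segment has taken at least one step.

PROPOSITION 5. *Fix the update sequence. At any time between operations, completing all parked segments would produce independent walks of the current graph.*

PROOF. We use induction on the updates. Steps 2 and 3 perform some of the completions early, and choose them using only what has already been drawn. So they do not change the law of the completed collection.

For step 1, let $G$ and $G'$ be the old and new graphs. Their walks differ only in the moves from $u$. Given the old store, compare two experiments:

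(a) cut at $u$, then complete in $G'$;

(b) complete in $G$, cut at $u$, then complete in $G'$.

A segment that visits $u$ keeps the same prefix in both. A finished segment that avoids $u$ is unchanged in both. A parked segment that avoids $u$ follows $G'$ in (a). In (b) it follows $G$ until it reaches $u$, and $G'$ afterwards, which has the same law. Both experiments treat the segments independently, so they have the same joint law.

By induction, (b) starts by producing independent walks of $G$. Redrawing each in $G'$ from its first visit to $u$ gives independent walks of $G'$. □

In particular, with high probability every segment always has length $\tilde O(1)$.

For each node $v$, a store lists the settled visits to $v$ and the segments parked at $v$. It also keeps both lists split by the starting node of the segment, in a search tree indexed by pairs of nodes.

PROPOSITION 6. *With high probability, the stores use $\tilde O(nR)$ space, and building them and processing $T$ updates takes $\tilde O(nR+TU)$ time.*

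PROOF. The space bound follows from the length bound. Fix a store $X$. In step 1, only $u$ can become a new hub, and steps 2 and 3 create none. Each application of step 3 to a node removes a hub. So there are at most $T$ such applications, and they complete at most $TU$ segments. Step 2 completes $\kappa X\le\kappa U$ segments per update. Therefore only $\tilde O(nX+TU)$ settled visits are ever created.

Step 1 repeatedly takes a settled visit to $u$ and cuts its segment. Each cut costs $\tilde O(1)$ and destroys at least one settled visit, so the cuts obey the same bound. Step 3 only needs to inspect nodes whose parked count has changed. Summing over $X$ finishes the proof. □

The next lemma is the reason that leaving walks unfinished is affordable.

LEMMA 7. *With high probability, for every store $X$ and node $t$,*

$$\sum_{v\text{ hub of store }X}K(v,t)\le\frac{3\kappa X}{U}\,x(t).$$

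PROOF. Let $Y$ count the visits to $t$ after all segments of the store are completed. By Proposition 5, $E[Y]\le\kappa X\,x(t)$. Lemma 1 then gives

$$E[Y\mid\text{store}]\le(1+\eta)\kappa X\,x(t)+\Lambda\le3\kappa X\,x(t).$$

A segment parked at $v$ contributes at least $K(v,t)$ to the left side, and each hub has more than $U$ such segments. □

### 2.3 Approximating the Small Scores

Fix a census satisfying Lemma 4. It is independent of the stores. We divide the heavy nodes into three classes:

- $u$ is *low* if $\tilde x(u)\le Q$;
- $u$ is *middle* if $Q<\tilde x(u)\le R$;
- $u$ is *top* if $\tilde x(u)>W$.

The *scale* $X(u)$ of a middle node is the smallest power of two that is at least $\tilde x(u)$. There are $\tilde O(n/W)$ top nodes and $\tilde O(n/X)$ middle nodes of scale $X$. We list them when taking the census. Low nodes will be found by backward sampling, middle nodes through the stores, and top nodes by adjacency tests.

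For a light node $t$, let $B(u,t)$ be the sum of $\prod_iP(v_{i-1},v_i)$ over all sequences $u=v_0,v_1,\dots,v_k=t$, with $k\ge0$, in which $v_1,\dots,v_k$ are light. Clearly $B(u,t)\le K(u,t)$. Splitting each path to $t$ at its last heavy node, if it has one, gives

$$x(t)=\sum_{v\text{ light}}B(v,t)+\sum_{u\text{ heavy}}x(u)B(u,t).\tag{2}$$

For a middle node $u$, call the segments from $u$ in store $X(u)$ *active*, and give each the weight

$$\frac{\tilde x(u)}{\kappa X(u)}\in\Big(\frac1{2\kappa},\frac1\kappa\Big].$$

A visit at position $j\ge1$ of a segment is *clean* if positions $1,\dots,j$ are all light. For light $v$, let $c(v)$ be the total weight of the clean settled visits to $v$ by active segments. Let $g(v)$ be the total weight of the active segments parked at $v$ whose last visit is clean. Define

$$h(v)=1+g(v)+\sum_{u\text{ top}}\tilde x(u)P(u,v),$$

$$z(t)=\sum_{v\text{ light}}h(v)B(v,t)+\sum_{u\text{ low}}\tilde x(u)B(u,t).$$

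These quantities are not maintained. A query computes only the values that it needs.

LEMMA 8. *With high probability, the following hold for every light $t$:*

*(a) $|c(t)+z(t)-x(t)|\le6\eta\,x(t)$;*

*(b) the active segments make $\tilde O(r)$ visits to $t$ in total.*

PROOF. Let $Y$ be the weight of the clean visits to $t$ after all active segments are completed. By Proposition 5,

$$E[Y]=\sum_{u\text{ middle}}\tilde x(u)B(u,t)\le(1+3\eta)x(t).$$

Every parked segment has taken a step. If its last visit is not clean, no later visit is clean. Hence

$$E[Y\mid\text{stores}]=c(t)+\sum_{v\text{ light}}g(v)B(v,t).$$

For heavy $u$ we have $B(u,t)=\sum_{v\text{ light}}P(u,v)B(v,t)$. Therefore

$$c(t)+z(t)=\sum_{v\text{ light}}B(v,t)+\sum_{u\text{ low or top}}\tilde x(u)B(u,t)+E[Y\mid\text{stores}].$$

By Lemma 1, replacing the last term by $E[Y]$ changes it by at most $\eta E[Y]+\eta\le3\eta\,x(t)$. Replacing $\tilde x$ by $x$ then changes the sum by at most $3\eta\,x(t)$, and yields the right side of (2). This proves (a).

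The weight of all visits to $t$ by completed active segments has expectation

$$\sum_{u\text{ middle}}\tilde x(u)K(u,t)\le2L\,x(t)\le4Lr,$$

by Lemmas 2 and 4. Each weight exceeds $1/(2\kappa)$, so Lemma 1 gives (b). □

From now on we also fix stores satisfying Lemmas 7 and 8. We estimate $z(t)$ by a branching process that runs against the direction of the edges.

---

**Algorithm 1** Sample$(v)$

**Input:** A light node $v$
**Output:** An unbiased estimate of $z(v)$

1. Set $Z\leftarrow0$.
2. With probability $r/Q$, compute $h(v)$ and add $(Q/r)\,h(v)$ to $Z$.
3. Choose each in-neighbor $u$ of $v$ independently with probability $P(u,v)$. For each chosen $u$:
   - if $u$ is light, add an independent Sample$(u)$ to $Z$;
   - if $u$ is low, add $\tilde x(u)$ to $Z$;
   - otherwise, do nothing.
4. Return $Z$.

---

PROPOSITION 9. *For light $t$, Sample$(t)$ has mean $z(t)$, variance at most $8QL\,x(t)$, and expected running time $\tilde O(x(t))$.*

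PROOF. The expected number of calls at a light node $v$ is $B(v,t)$. The expected number of times a low node $u$ is chosen is $B(u,t)$. This gives the mean.

For the variance, put $z(u)=\tilde x(u)$ for low $u$. Splitting paths at their last edge shows that, for light $v$,

$$z(v)=h(v)+\sum_{u\text{ light or low}}P(u,v)z(u).\tag{3}$$

By Lemma 8(a), light nodes have $h(v)\le z(v)\le2x(v)\le4r$. So $z(u)\le4Q$ at all light and low nodes.

Let $V_k(v)$ be the variance of Sample$(v)$ when only the first $k$ levels of calls are made, with $V_0=0$. Truncation can only decrease the means. The terms added to $Z$ are independent, so

$$
\begin{aligned}
V_k(v)&\le\frac Qr h(v)^2+\sum_{u\text{ light or low}}P(u,v)z(u)^2+\sum_{u\text{ light}}P(u,v)V_{k-1}(u)\\
&\le4Q\,z(v)+\sum_{u\text{ light}}P(u,v)V_{k-1}(u),
\end{aligned}
$$

where the second line uses (3). Unrolling and applying Lemma 2,

$$V_k(t)\le4Q\sum_{v\text{ light}}z(v)B(v,t)\le8Q\sum_vx(v)K(v,t)\le8QL\,x(t).$$

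By monotone convergence of the first two moments, the bound also holds without truncation.

We now bound the time. By Lemma 3, the expected cost of everything except computing $h$ is $\tilde O(1)$ times

$$\sum_{v\text{ light}}B(v,t)\Big(1+\sum_uP(u,v)\Big)\le2\sum_uK(u,t)\le2x(t).$$

To compute $h(v)$, we first test each top node for an edge to $v$, in time $\tilde O(n/W)$. Next, for each store $X$ in which $v$ is a hub, we look up the segments parked at $v$ from each middle node of scale $X$. This takes $\tilde O(n/X)$ lookups. Finally, we check which of the segments found are clean, in time $\tilde O(r)$ by Lemma 8(b).

The expected number of times that $h(v)$ is computed is $(r/Q)B(v,t)$. By Lemma 7, the total expected cost is

$$\frac rQ\cdot\tilde O\Big(\Big(\frac nW+r\Big)x(t)+\sum_X\frac nX\cdot\frac XU\,x(t)\Big)=\tilde O\Big(\Big(\frac{nr}{QW}+\frac{r^2}{Q}\Big)x(t)\Big).$$

This is $\tilde O(x(t))$, since $QW\ge nr$ and $Q\ge r^2$. □

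Combining these results gives our main algorithmic theorem.

THEOREM 10. *Let $1\le R\le U\le n$, and let*

$$Q=\max\Big\{\sqrt n,\ \min\Big\{n^{2/3},\ \frac n{\sqrt U},\ \frac{n^2}{UR}\Big\}\Big\}.$$

*There is a data structure for fully dynamic directed graphs with preprocessing time and space $\tilde O(m+nR)$ that processes $T$ updates in time $\tilde O(nR+TU)$, and returns $(1\pm\delta)\pi(t)$ for any queried $t$ in time $\tilde O(Q)$. These guarantees hold with high probability against an oblivious adversary.*

*With $R=1$, the update time is worst-case and the adversary may be adaptive. For query time $\tilde O(n^{2/3})$, update time $O(\log n)$ suffices.*

PROOF. Suppose first that the parameters satisfy (1). The bounds for preprocessing, space and updates follow from Lemma 3, Proposition 6 and the cost of a census.

If $t$ is heavy, we estimate $x(t)$ by $\tilde x(t)$. If $t$ is light, we compute $c(t)$ by looking up the visits to $t$ from each middle node. By Lemma 8(b) this takes time $\tilde O(n/Q+r)=\tilde O(Q)$.

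We then run rounds $\tau=2r,r,r/2,\dots$, with the invariant $x(t)\le\tau$. A *batch* averages $\lceil64QL/(\eta^2\tau)\rceil$ independent runs of Sample$(t)$. By Proposition 9, its expected time is $\tilde O(Q)$. We abandon it, and report 0, if it exceeds eight times this bound. By the inequalities of Markov and Chebyshev, a batch finishes and is within $\eta\tau$ of $z(t)$ with probability at least $3/4$.

Let $\xi$ be $c(t)$ plus the median of $O(\log n)$ batches. With high probability, $|\xi-x(t)|\le7\eta\tau$.

- If $\xi<\tau/4$, then $x(t)\le\tau/2$, and we go to the next round.
- If $\xi\ge\tau/4$, then $x(t)\ge\tau/8$. So $\xi=(1\pm56\eta)x(t)$, and we stop.

Since $x(t)\ge1$, there are $O(\log n)$ rounds. Taking $\mu$ with no seed and dividing the estimate by $\sum_v\tilde x(v)$ gives $(1\pm\delta)\pi(t)$.

It remains to choose parameters satisfying (1), according to which term attains the minimum.

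If it is $n^{2/3}$, use $U=Q=n^{2/3}$ and $R=1$, and take the census at the start of each query instead of after each update. An update then only maintains the structure of Lemma 3.

If it is $n/\sqrt U$, then $U\ge n^{2/3}$ and $Q^2=nr$. So (1) holds with $R=1$.

If it is $n^2/(UR)$, then $U^2\ge UR\ge n^{4/3}$ and $QR\ge nr$. So (1) holds after rounding $R$ down to a power of two and doubling $Q$.

When $R=1$ there are no stores, so nothing is amortized. Each census is drawn after its graph is determined, Lemma 4 covers all targets at once, and each query uses fresh randomness. The analysis therefore applies to an adaptive adversary. □

### 2.4 Extension to Personalized PageRank

COROLLARY 11. *Within the bounds of Theorem 10, we can maintain a seed $s$, changeable at the cost of one update, and return $\pi_s(t)\pm\delta(\pi_s(t)+\pi(t))$ for any queried $t$. In particular, with $O(\log n)$ update time, any pair $(s,t)$ can be queried in time $\tilde O(n^{2/3})$.*

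PROOF. Run the data structure with and without the seed, with accuracy $\delta'$ equal to a small constant times $\epsilon\delta$. The stores do not depend on $\mu$, so changing the seed only requires a new census.

The two values of $x(t)$ differ by $nK(s,t)$, and the unseeded one is at most $n\pi(t)/\epsilon$. So we obtain $K(s,t)$ with error at most $\delta'(K(s,t)+2\pi(t)/\epsilon)$. The normalizer $\sum_wK(s,w)$ is at least 1. By Lemma 1, $\tilde O(1)$ walks from $s$ estimate it within a factor $1\pm\delta'$. Dividing gives the claim. □

Thus the error is relative whenever the personalized score of $t$ is at least a constant fraction of its global score.

## 3. OPTIMALITY OF THE TRADE-OFF

In this section, we show that a better trade-off would give faster algorithms for finding triangles or cliques. We fix $\epsilon\in(0,1)$ and use no seed. Write $R=n^\rho$ and $U=n^\sigma$. The query exponent of Theorem 10 is then

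$$q^*(\rho,\sigma)=\max\Big\{\frac12,\ \min\Big\{\frac23,\ 1-\frac\sigma2,\ 2-\sigma-\rho\Big\}\Big\}.$$

We only require each answer to be within a factor 2 with probability $2/3$. By taking medians over $O(\log n)$ copies, we may assume that all answers are within that factor. We omit roundings that affect only constant factors.

### 3.1 Testing Reachability with PageRank

Consider a graph with layers $V_0,\dots,V_k$, where $k\le5$, whose edges go from each layer to the next. Suppose that all indegrees and outdegrees between $V_{i-1}$ and $V_i$ are at most $\Delta_i$. Call the graph *balanced* if it has $O(n)$ nodes and $\prod_i\Delta_i=O(n)$. The nodes of $V_0$ are *sources* and those of $V_k$ are *targets*.

We *pad* the graph with edges to $O(n)$ dummy sinks, so that each node of $V_{i-1}$ with an outgoing edge has exactly $\Delta_i$ of them. We will also attach extra nodes, whose edges enter the layers only at $V_0$. A source $s$ is *selected* if $x(s)\ge C'n$, for a large enough constant $C'$, while $x(s')\le2$ for all other sources $s'$.

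LEMMA 12. *If $s$ is selected in a padded balanced graph, one query at a target $t$ decides whether $s$ reaches $t$.*

PROOF. Every node $v$ in $V_1,\dots,V_k$ has $\sum_uP(u,v)\le1$. If $s$ does not reach $v$, it reaches no in-neighbor of $v$. By induction, such a node in $V_i$ has $x(v)\le i+2\le7$. If $s$ reaches $t$, then

$$x(t)\ge\frac{(1-\epsilon)^kx(s)}{\prod_i\Delta_i}\ge\frac{100}\epsilon .$$

With $n'$ nodes in total, $\sum_vx(v)$ lies in $[n',n'/\epsilon]$. So $\pi(t)\le7/n'$ in the first case, and $\pi(t)\ge100/n'$ in the second. □

With deletions, selection is easy. Point $O(n)$ nodes at a root, and move the root's only outgoing edge to the desired source. The next lemma achieves the same with insertions alone. It uses the tree of [11], with added gates that shut off earlier sources.

LEMMA 13. *After attaching $n^{1+o(1)}$ nodes and edges, we can select the sources $s_1,s_2,\dots$ in turn, using $n^{o(1)}$ insertions for each.*

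PROOF. Let $p=\lceil\sqrt{\log_2n}\rceil$. Take the nodes of a complete $p$-ary tree of depth $H=\lceil\log_p|V_0|\rceil=o(\log n)$, initially without its edges. Point $F$ new nodes at the root. To *open* child $j\in\{0,\dots,p-1\}$ of a tree node, insert $2^j$ paths of length two from the node to that child, through private intermediate nodes.

To select $s_i$, do the following.

1. Open the unopened children on the path from the root to the $i$th leaf from the left.
2. Insert a path from this leaf to $s_i$ through $2p$ private *gate* nodes.
3. If $i>1$, give each gate of $s_{i-1}$ an additional $2^p$ edges to dummy sinks.

This takes $O((H+p)2^p)=n^{o(1)}$ insertions.

At each tree node on the path, the path continues to the most recently opened child. That child accounts for at least half of the outgoing edges. Hence

$$x(s_i)\ge F\,2^{-H}(1-\epsilon)^{2H+2p+2}=Fn^{-o(1)},$$

and some $F=n^{1+o(1)}$ makes this at least $C'n$.

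The graph is acyclic and has $n'=n^{1+o(1)}$ nodes, so $x\le n'$ everywhere. Each gate of an earlier source passes at most a $2^{-p}$ fraction of its score along the path. Thus, for $j<i$ and large $n$,

$$x(s_j)\le\sum_{l\ge0}2^{-pl}+n'2^{-2p^2}\le2 .$$

The later sources have no incoming edges, so their score is 1. □

### 3.2 A Matching Lower Bound for Insertions

THEOREM 14. *Let $0\le\rho\le\sigma<1$ and $0\le q<q^*(\rho,\sigma)$. Under the sparse triangle hypothesis, no algorithm can preprocess a graph and then handle any oblivious sequence of $T_1$ insertions and $T_2$ factor-2 PageRank queries in total time*

$$n^{o(1)}\big(m+n^{1+\rho}+T_1n^\sigma+T_2n^q\big).$$

PROOF. Suppose that such an algorithm exists. Let $\Gamma$ have $N$ nodes and maximum degree at most $\sqrt N$.

*Case 1: $q^*=1/2$.* Put $n=N$. Take three layers, each a copy of the nodes of $\Gamma$, and join consecutive layers by the edges of $\Gamma$. This graph is balanced. Select each source $s$ in turn, and query the targets that are neighbors of $s$ in $\Gamma$. Some test is positive exactly when $\Gamma$ has a triangle. The time is

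$$n^{o(1)}\big(n^{3/2}+n^{1+\rho}+n^{1+\sigma}+n^{3/2+q}\big)=N^{2-\Omega(1)}.$$

*Case 2: $q^*>1/2$.* Define

$$\beta=\min\{1/3,\,1-\sigma\},\qquad\alpha=\min\{(1-\beta)/2,\,1-\rho\}.$$

Then $0<\beta\le\alpha$. Checking $\sigma\le2/3$ and $\sigma>2/3$ separately shows that $\alpha+\beta=q^*$. Choose $0<\gamma<\beta$ with $q^*-3\gamma>\max\{q,1/2\}$, and put

$$a=n^{\alpha-\gamma},\qquad b=n^{\beta-\gamma},\qquad D=\frac n{ab},$$

where $n$ is chosen so that $ab=\sqrt N$. Since $2\alpha+\beta\le1$ and $ab\ge\sqrt n$, we have $b\le a\le D\le ab$. Also,

$$\frac{n^\rho}{bD},\quad\frac{n^\sigma}{aD},\quad\frac{n^q}{ab}\quad\text{are all at most }n^{-\gamma}.\tag{4}$$

Partition the nodes of $\Gamma$ at random in two ways: into $a$ classes $I_i$, and into $N/n=ab/D$ classes $J_j$. By Chernoff bounds, the following hold with high probability.

- Each $I_i$ has $O(ab^2)$ nodes, and every node has $O(b)$ neighbors in it.
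- Each $J_j$ has $O(n)$ nodes, and every node has $O(D)$ neighbors in it.

Grouping the adjacency lists by class takes $\tilde O(N^{3/2})$ time.

For each triple $(i,j,l)$ we build a graph with four layers. The middle layers are copies of $J_j$ and $J_l$, joined by the edges of $\Gamma$. For each $v\in I_i$, we add sources and targets as follows.

- Split the neighbors of $v$ in $J_j$ into $O(D/a)$ groups of size at most $a$. For each group, create a source with edges to its members.
- Split the neighbors of $v$ in $J_l$ into $O(D/b)$ groups of size at most $b$. For each group, create a target with edges from its members.

There are $O(b^2D)=O(n)$ sources and $O(abD)=O(n)$ targets. Since every node has $O(b)$ neighbors in $I_i$ and $b\le a$, the three degree bounds are $O(a)$, $O(D)$ and $O(b)$. So the graph is balanced. After padding it has $O(nD)$ edges, and it can be built in $\tilde O(nD)$ time.

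A source of $v$ reaches a target of $v$ exactly when an edge of $\Gamma$ joins their groups. Such an edge forms a triangle with $v$, and every triangle arises in this way for some triple. We therefore select each source, and query all targets belonging to the same $v$.

This takes $O(b^2D)$ selections and $O(bD^2)$ queries. By (4), the time for one triple is $n^{o(1)}$ times

$$nD+n^{1+\rho}+b^2Dn^\sigma+bD^2n^q
=nbD\Big(\frac1b+\frac{n^\rho}{bD}+\frac{n^\sigma}{aD}+\frac{n^q}{ab}\Big)
=nbD\cdot n^{-\Omega(1)}.$$

The number of triples is $a(ab/D)^2=N^2/(nbD)$. So the total time is $N^{2-\Omega(1)}$, contradicting the hypothesis. □

REMARK 1. *The proof also covers the model of [6], in which the graph starts empty and all edges are inserted, but now in adversarial order. Suppose that the amortized insertion time is $n^\sigma$ with $\sigma<1/3$. Take $\rho=0$ and $\gamma<1/3-\sigma$. Inserting the initial graph of Case 2 then costs $nD\cdot n^{\sigma+o(1)}=nbD\cdot n^{-\Omega(1)}$. So queries still need $n^{2/3-o(1)}$ time.*

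### 3.3 Extension to Arbitrary Preprocessing

The *combinatorial clique hypothesis* (see [1, 12]) states that, for all $k\ge3$ and $\gamma>0$, no combinatorial algorithm detects a $k$-clique in an $N$-node graph in time $O(N^{k-\gamma})$. As usual, "combinatorial" is an informal term that excludes fast matrix multiplication. All algorithms and reductions in this paper are combinatorial.

THEOREM 15. *Let $0\le\sigma<1$ and*

$$0\le q<q^*(\sigma,\sigma)=\max\{1/2,\ \min\{2/3,\ 2-2\sigma\}\}.$$

*Under the combinatorial clique hypothesis, no combinatorial fully dynamic algorithm for factor-2 PageRank queries has polynomial preprocessing time, amortized update time $O(n^\sigma)$ and query time $O(n^q)$. This holds even for graphs with $O(n)$ edges.*

PROOF. Let $\Gamma$ have $N$ nodes. Say that several tuples of nodes *fit* if their entries are all distinct and together form a clique. To place *switches* on a layer, replace it by two copies joined by a matching. Deleting a matching edge turns its node off. This keeps a graph balanced. We select sources by moving one edge, as described before Lemma 13.

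Suppose first that $\sigma<3/4$. Choose integers $i\ge1$ and $0\le j\le i$ such that $\alpha=i/(3i+j)$ satisfies $q/2<\alpha<1-\sigma$. This is possible because $\alpha$ can be any rational in $[1/4,1/3]$. Put $n=N^{3i+j}$.

Take four layers, each consisting of all pairs of an $i$-tuple and a $j$-tuple. Join consecutive layers by the edges

$$
\begin{aligned}
(c,e)&\to(y,e)&&\text{if }c,e,y\text{ fit},\\
(y,e)&\to(y',f)&&\text{if }y,e,y',f\text{ fit},\\
(y',f)&\to(c,f)&&\text{if }y',f,c\text{ fit}.
\end{aligned}
$$

The degree bounds are $N^i$, $N^{i+j}$ and $N^i$, so the graph is balanced. After padding it has $O(N^{2i+2j})=O(n)$ edges. Place switches on both middle layers, and preprocess the graph. Choose a constant $\ell$ such that preprocessing takes $O(N^\ell)$ time.

For each $\ell$-tuple $w$, turn on exactly those middle nodes whose $i$-tuple fits with $w$. Then select each source $(c,e)$, and query each target $(c,f)$ such that $w,c,e,f$ fit. A test is positive exactly when there are $y,y'$ such that all of $w,c,e,f,y,y'$ fit, because every pair of these six tuples is checked. So we detect cliques of size $k=\ell+3i+2j$.

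Each $w$ needs $O(N^{i+j})$ updates and $O(N^{i+2j})$ queries. The total time is $\tilde O(1)$ times

$$N^\ell\big(N^{i+j}n^\sigma+N^{i+2j}n^q\big)=N^k\big(n^{\sigma-(1-\alpha)}+n^{q-2\alpha}\big)=N^{k-\Omega(1)}.$$

Now suppose that $\sigma\ge3/4$, so that $q<1/2$. Put $n=N^2$. Take three copies of the nodes of $\Gamma$, joined by its edges, with switches on the middle layer. This graph is balanced and has $O(n)$ edges. Choose $\ell$ as before. For each $\ell$-tuple $w$, turn on exactly the middle nodes that fit with $w$. Select each source $c$, and query each target $f$ such that $w,c,f$ fit. This detects $(\ell+3)$-cliques in time

$$\tilde O\big(N^\ell(Nn^\sigma+N^2n^q)\big)=N^{\ell+3-\Omega(1)}.\qquad\square$$

## 4. REFERENCES

[1] A. Abboud, A. Backurs, and V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. FOCS, 2015.

[2] A. Abboud, K. Bringmann, S. Khoury, and O. Zamir. Hardness of approximation in P via short cycle removal: cycle detection, distance oracles, and beyond. STOC, 2022.

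[3] A. Abboud and V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS, 2014.

[4] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[5] K. Avrachenkov, N. Litvak, D. Nemirovsky, and N. Osipova. Monte Carlo methods in PageRank computation: when one iteration is sufficient. SIAM J. Numer. Anal., 2007.

[6] B. Bahmani, A. Chowdhury, and A. Goel. Fast incremental and personalized PageRank. PVLDB, 2010.

[7] C. Bertram, M. V. Jensen, M. Thorup, H. Wang, and S. Yan. Estimating random-walk probabilities in directed graphs. arXiv:2504.16481.

[8] M. Bressan, E. Peserico, and L. Pretto. Sublinear algorithms for local graph centrality estimation. FOCS, 2018.

[9] D. Durfee, Y. Gao, G. Goranci, and R. Peng. Fully dynamic spectral vertex sparsifiers and applications. STOC, 2019.

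[10] B. Haeupler and A. Paramonov. Maintaining random assignments under adversarial dynamics. arXiv:2604.05606, 2026.

[11] R. Jayaram, J. Łącki, S. Mitrović, K. Onak, and P. Sankowski. Dynamic PageRank: algorithms and lower bounds. ICALP, 2024. arXiv:2404.16267.

[12] C. Jin and Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. STOC, 2022.

[13] P. Lofgren. On the complexity of the Monte Carlo method for incremental PageRank. Inf. Process. Lett., 2014.

[14] P. Lofgren, S. Banerjee, and A. Goel. Personalized PageRank estimation and search: a bidirectional approach. WSDM, 2016.

[15] L. Page, S. Brin, R. Motwani, and T. Winograd. The PageRank citation ranking: bringing order to the web. Technical report, Stanford, 1999.

[16] N. Pant and R. Williams. Beating trivial time for tricky triangle tasks. arXiv:2606.27727, 2026.

[17] R. Peng, S. Sachdeva, J. Yang, and Y. Zhao. Fully dynamic random-walk quantities on undirected expanders and κ-uniform directed graphs. arXiv:2610.17712, 2026.

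[18] H. Wang, Z. Wei, J. Gan, S. Wang, and Z. Huang. Personalized PageRank to a target node, revisited. KDD, 2020.

[19] H. Wang, Z. Wei, J.-R. Wen, and M. Yang. Revisiting local computation of PageRank: simple and optimal. STOC, 2024.

[20] H. Zhang, P. Lofgren, and A. Goel. Approximate personalized PageRank on dynamic graphs. KDD, 2016.

# APPENDIX

## A. PROOF OF LEMMA 1

After each counted visit, the walk stops with probability at least $\epsilon$. So, conditioned on $V_i\ge1$, the count $V_i$ is dominated by a geometric variable with mean $1/\epsilon$. The $k$th moment of that variable is at most $k!/\epsilon^k$. Since $\Pr[V_i\ge1]\le E[V_i]$, we get $E[V_i^k]\le k!\,\epsilon^{-k}E[V_i]$.

Let $|\lambda|=\eta\epsilon^2/(2w)$, so that $|\lambda|w_i/\epsilon\le1/2$. Expanding the exponential,

$$E[e^{\lambda w_iV_i}]\le1+\lambda w_iE[V_i]+\frac{2\lambda^2w_i^2}{\epsilon^2}E[V_i]\le\exp\big((\lambda+\eta|\lambda|)\,w_iE[V_i]\big).$$

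By independence, $E[e^{\lambda(Y-E[Y])}]\le e^{\eta|\lambda|E[Y]}$. By Jensen's inequality, the same bound holds for $Y'$. Markov's inequality, applied for both signs of $\lambda$, bounds the failure probability by $2e^{-|\lambda|w\Lambda}=2n^{-C/2}$. □

## B. PROOF OF LEMMA 2

We have

$$\sum_ux(u)K(u,t)=(\mu K^2)(t)=\sum_{k\ge0}(k+1)(\mu P^k)(t).$$

The terms with $k<\ell$ sum to at most $\ell\,x(t)$. The remaining terms sum to at most

$$2n\sum_{k\ge\ell}(k+1)(1-\epsilon)^k\le\frac{2n(\ell+1)(1-\epsilon)^\ell}{\epsilon^2}.$$

For a suitable $\ell=O(\epsilon^{-1}\log(n/\epsilon))$, this is at most $1\le x(t)$. Take $L=\ell+1$. □

## C. PROOF OF LEMMA 3

Search trees and arrays give adjacency tests and random out-neighbors. For the last operation, label each edge $(u,v)$ with the value of $d(u)$ at the time the edge was last refreshed. Initially all labels are exact.

Keep the outgoing edges of $u$ in a queue. An update at $u$ removes the deleted edge, or appends the new edge with a fresh label. Then, four times, it refreshes the front edge and moves it to the back.

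An edge that receives label $k$ has at most $k-1$ edges ahead of it. So it is refreshed again within $\lceil k/4\rceil$ updates at $u$. Between operations, therefore, $3k/4\le d(u)\le5k/4$.

Group the incoming edges of $v$ into $O(\log n)$ arrays according to $j=\lfloor\log_2k\rfloor$. An update changes the group of $O(1)$ edges. For an edge $(u,v)$ in group $j$, the number $p_j=(1-\epsilon)\min\{1,2^{1-j}\}$ satisfies

$$P(u,v)\le p_j\le5P(u,v).$$

Choose each edge of group $j$ independently with probability $p_j$, by skipping geometrically distributed gaps in the array. Keep a chosen edge with probability $P(u,v)/p_j$. This gives the required distribution, and the expected number of edges examined is at most $5\sum_uP(u,v)$. □
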